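# Decomposable Domains with and without Richness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A preference domain on a product set is decomposable if its strategy-proof rules are exactly those assembled from strategy-proof component-wise rules. Chatterji and Zeng (2023a) characterized the minimally rich decomposable domains under four further richness requirements. We remove three of them and weaken the fourth: under a no-restoration condition alone, a domain is decomposable if and only if its preferences are top-separable. For a second class of domains, which need not be connected, decomposition of rules has to be checked only for two voters. Finally, richness cannot be removed altogether. Recognizing decomposable domains is coNEXP-complete, and no fixed number of voters suffices, even when all preferences but one are separable.

## 1. Introduction

When a public decision has several components, a planner would like to settle each by a separate vote. Two things can go wrong. Strategy-proof votes on the components may combine into a manipulable rule, and there may be strategy-proof rules that separate votes cannot reproduce. Chatterji and Zeng (2023a), henceforth CZ, call a preference domain *decomposable* when neither happens.

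The theorem of CZ says that a rich domain is decomposable if and only if it is a multidimensional hybrid domain. Beyond minimal richness, they require:

1. two completely reversed separable preferences (diversity⁺);
2. connectedness of the preferences with a given peak (the Interior⁺ property);
3. a no-restoration condition (the first part of the Exterior⁺ property);
4. a no-detour condition (the second part).

We ask how much of this is needed, and give three answers.

First, requirements 1, 2 and 4 can be dropped, and requirement 3 can be weakened. Decomposability is then equivalent to top-separability (Theorem 1). A form of hybridness on arbitrary graphs follows automatically, and the theorem of CZ is a special case.

Second, connectedness can be replaced by the assumption that each marginal preference occurs, in a separable preference, with each peak on the other components. Decomposition of rules then reduces to a condition on two-voter rules (Theorem 2).

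Third, one would most like a workable characterization under minimal richness alone. We show that none exists: the recognition problem is coNEXP-complete (Theorem 3). Thus no condition that can be checked in polynomial time characterizes decomposability. This conclusion rests on no complexity conjecture.

Section 2 gives an example, Section 3 the model and Section 4 the results. Section 5 discusses earlier work. The theorems are proved in the Appendix.

## 2. A heuristic example

Three towns $1,2,3$ are linked by rail to a junction $j$. A region must locate a hospital in $A^1=\{j,1,2,3\}$ and decide on a subsidy in $A^2=\{0,1\}$. A resident has utility $u^1(a^1)+u^2(a^2)$, where
$$u^1(x)+u^1(y)<2u^1(j)\quad\text{for all distinct towns }x,y.$$
Consider the domain of all strict preferences generated in this way.

No resident ranks two towns above the junction. Hence the graph that CZ associate with the first component is a star with three leaves. In a multidimensional hybrid domain this graph has at most two leaves (CZ, Section 4.1), so our domain is not multidimensional hybrid. It is nevertheless decomposable, by Corollary 1 below. The hybrid restriction therefore has to be enlarged once the richness requirements are relaxed.

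## 3. Preliminaries

Let $A=\times_{s\in M}A^s$, where $M=\{1,\dots,m\}$, $m\ge2$ and $2\le|A^s|<\infty$. For $z\in A^{-s}$, the set $(A^s,z)$ is an **$s$-line**. A **box** is a product of subsets of the sets $A^s$.

A preference $P$ is a linear order on $A$. Its peak is $r_1(P)$, and its **$s$-peak** is $r_1(P)^s$. As in CZ, every domain $\mathbb D$ is assumed **minimally rich**: each alternative is the peak of some preference in $\mathbb D$.

A **rule** for the voters $N=\{1,\dots,n\}$, $n\ge2$, is a map $f:\mathbb D^n\to A$ that selects the common peak whenever there is one. It is **strategy-proof** if no voter ever obtains a preferred outcome by misreporting.

### 3.1 Separable and top-separable preferences

The **induced marginal preference** $[P]^s$ is the order on $A^s$ given by $P$ on the $s$-line through $r_1(P)$. Put $[\mathbb D]^s=\{[P]^s:P\in\mathbb D\}$.

A preference is **separable** if, for each $s$, it orders all $s$-lines in the same way. It is **top-separable** (Le Breton and Weymark, 1999) if, for each $s$, the best alternative of every $s$-line has the $s$-peak as its $s$-coordinate.

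### 3.2 Decomposable domains and option sets

The **assembly** of marginal rules $f^s:([\mathbb D]^s)^n\to A^s$, $s\in M$, is the rule
$$f(P_1,\dots,P_n)=\big(f^s([P_1]^s,\dots,[P_n]^s)\big)_{s\in M}.$$

**Definition 1** (CZ). A domain is **decomposable** if, for every $n\ge2$, its strategy-proof rules are exactly the assemblies of strategy-proof marginal rules.

The **option set** of voter $i$ at $P_{-i}$ is $O_i(P_{-i})=\{f(P_i,P_{-i}):P_i\in\mathbb D\}$. A **marginal option set on $s$** is an option set of some strategy-proof marginal rule on $[\mathbb D]^s$, with any number of voters.

## 4. Results

### 4.1 Domains without restoration

Two preferences **reverse** a pair of alternatives if they rank it oppositely. Define a graph $\Gamma$ on $\mathbb D$ with two kinds of edges.

- A **simple** edge joins preferences that reverse exactly one pair.
- A **parallel** edge joins preferences that reverse exactly the pairs $\{(u,z),(v,z)\}$, $z\in\times_{s\notin I}A^s$. Here $I\subseteq M$ is nonempty, and $u,v\in\times_{s\in I}A^s$ differ in every coordinate.

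The graph used by CZ is a subgraph of $\Gamma$. It retains a parallel edge only if the edge is simple, or if $|I|=1$ and both ends are separable.

**Definition 2.** A domain satisfies **no-restoration** if, for all $a,b\in A$, any two preferences with distinct peaks are joined by a path in $\Gamma$ on which at most one edge reverses $\{a,b\}$.

As in CZ, let $G^s$ be the graph on $A^s$ in which distinct $x,y$ are joined if $[\mathbb D]^s$ contains two orders, with peaks $x$ and $y$, that reverse only $\{x,y\}$. Paths have no repeated vertices and may consist of one vertex.

**Definition 3.** A domain is **graph-hybrid** if every $G^s$ is connected and the following holds for all $P\in\mathbb D$, $s\in M$ and distinct $x,y\in A^s$. If $x$ lies on every path in $G^s$ from $r_1(P)^s$ to $y$, then $(x,z)\mathrel P(y,z)$ for all $z\in A^{-s}$.

**Theorem 1.** *Let $\mathbb D$ satisfy no-restoration. The following are equivalent:*

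1. *$\mathbb D$ is decomposable;*
2. *every preference in $\mathbb D$ is top-separable;*
3. *$\mathbb D$ is graph-hybrid.*

*In this case, the $s$-coordinate of every strategy-proof rule depends only on the voters' $s$-peaks.*

The proof is in Appendix B.

**Remark 1.** Theorem 1 contains the theorem of CZ. Multidimensional hybrid preferences are top-separable, which gives sufficiency.

For necessity, suppose that a graph-hybrid domain induces an order $\prec^s$ and its reverse, as it does under diversity⁺. Delete a vertex from $G^s$. By Definition 3, its predecessors lie in a single component, and so do its successors. So a cut vertex separates exactly its predecessors from its successors, and the blocks of $G^s$ are consecutive intervals of $\prec^s$.

Take as thresholds the outer ends of the first and last blocks with at least three vertices, or equal thresholds if there is no such block. The subgraph between distinct thresholds has no leaf. Every non-extreme element that is not strictly between the thresholds is a cut vertex. With Definition 3, this gives the conditions defining a multidimensional hybrid domain (CZ, Definitions 2 and 3).

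**Corollary 1.** *Let $\mathbb D$ be a minimally rich domain consisting of all strict preferences generated by an open convex set of additive utilities. Then $\mathbb D$ is decomposable.*

*Proof.* Two pairs of alternatives define the same indifference hyperplane exactly when they belong to the same parallel family. A generic segment between utilities for two given preferences crosses these hyperplanes one at a time, each at most once. So no-restoration holds, and additive preferences are top-separable. □

**Example 1.** Connectedness of $\Gamma$ cannot replace no-restoration. Take the separable preferences on $\{0,1\}^2$ other than $(00,10,01,11)$. They form a path in $\Gamma$. Select voter 1's peak, unless it is $00$, in which case voter 2 chooses between $00$ and $01$. This rule is strategy-proof. Voter 1 can face the option set $\{01,10,11\}$, which is not a box, so the rule is not an assembly.

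### 4.2 Domains that need not be connected

**Definition 4.** A domain is **marginally rich** if, for all $s\in M$, $q\in[\mathbb D]^s$ and $z\in A^{-s}$, it contains a separable $P$ with $[P]^s=q$ and $r_1(P)\in(A^s,z)$.

This condition places no restriction on the marginal domains, or on how voters trade one component against another.

**Definition 5.** A domain is **option-separable** if, for every $P\in\mathbb D$, every $s$ and every marginal option set $S$ on $s$, the $P$-best alternative in $S\times\{z\}$ has the same $s$-coordinate for all $z\in A^{-s}$.

**Theorem 2.** *A marginally rich domain is decomposable if and only if it is option-separable and every option set of every two-voter strategy-proof rule is a box. If all preferences are separable, the two-voter condition alone is necessary and sufficient.*

**Corollary 2.** *Let $\mathbb D$ consist of separable preferences. Suppose that for every tuple in $\times_t[\mathbb D]^t$ and every $s$, some preference in $\mathbb D$ with these marginals ranks the $s$-line through its peak above all other alternatives. Then $\mathbb D$ is decomposable.*

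Both results are proved in Appendix C.

### 4.3 Arbitrary domains

A domain is given as input by listing the component sets and the preferences.

**Theorem 3.**

*(a) Deciding whether a minimally rich domain is decomposable is coNEXP-complete.*

*(b) For every $k\ge2$, there is a domain that is not decomposable although the equivalence in Definition 1 holds for all $n\le k$.*

*Both statements hold for marginally rich, top-separable domains with $m=2$, $|A^2|=2$ and exactly one non-separable preference.*

The proof is in Appendix D. Since $\mathrm P\ne\mathrm{EXP}$, part (a) excludes every polynomial-time test. The theorem also shows that option-separability in Theorem 2 cannot be replaced by a condition involving boundedly many voters.

## 5. Final remark and literature review

Decomposability has a simple test under no-restoration and no efficient test in general. We do not settle the complexity of the problem for wholly separable domains, or whether two voters suffice for them without marginal richness.

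Barberà, Sonnenschein and Zhou (1991) and Barberà, Gul and Stacchetti (1993) decomposed strategy-proof rules on particular domains. Le Breton and Sen (1999) did so on separable domains with enough lexicographic preferences. Corollary 2 is a sufficient condition of their kind, whereas Theorem 2 is necessary and sufficient. Nehring and Puppe (2007) describe rules on rich generalized single-peaked domains as voting by issues. Chatterji and Zeng (2026) treat random rules on the multidimensional single-peaked and separable domains. The closest work is CZ, where the necessity of top-separability already appears.

Several of our tools are borrowed.

- Option sets are used as in Barberà and Peleg (1990).
- No-restoration is due to Sato (2013), and the segment argument in Corollary 1 follows Carroll (2012).
- Claim 2 in Appendix B adapts the tops-only arguments of Chatterji and Zeng (2019) and Kumar et al. (2021).
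- Lemma 3 propagates a voter's power along a graph, as in Aswal, Chatterji and Sen (2003), Chatterji, Sanver and Sen (2013) and Chatterji and Zeng (2023b).
- For dictatorship, a reduction to two voters is in Aswal et al. (2003), and a counterpart of Lemma 2(a) is in Sanver (2007).
- The committee problem in Appendix D is in the spirit of Willard's (2010) coNEXP-completeness theorem for expressibility of relations.

# Appendix

## A. Two general lemmas

We use the following standard consequences of strategy-proofness and minimal richness. The first three also apply to marginal domains.

- **(F1)** Each voter receives the best element of her option set. The outcome is unchanged if every voter's set of alternatives above it weakly shrinks. In particular, $a$ is an option if and only if reporting peak $a$ yields $a$.
- **(F2)** *Merging* a coalition, so that its members always report the same preference, preserves strategy-proofness. The merged voter's option set consists of all outcomes that the coalition could obtain.
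- **(F3)** A strategy-proof map with range $T$ depends only on the restrictions of preferences to $T$, and is unanimous with respect to these restrictions.
- **(F4)** Each option set of an assembly of strategy-proof marginal rules is the product of the corresponding marginal option sets.

Facts (F1)–(F3) follow by changing reports one voter at a time, and (F4) follows from (F1).

**Lemma 1.** *An assembly of strategy-proof marginal rules is strategy-proof if the condition of Definition 5 holds for their option sets. All such assemblies are strategy-proof if and only if $\mathbb D$ is option-separable.*

*Proof.* Suppose that a voter with preference $P$ obtains $a$ truthfully and $b$ otherwise. For each $s$, $a^s$ is the $[P]^s$-best element of a marginal option set containing $b^s$. Under the stated condition, replacing the coordinates of $b$ by those of $a$, one at a time, never hurts her.

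Conversely, suppose that the condition fails for $P$ and $S$. Then, for some $z$, the $P$-best element of $S\times\{z\}$ does not have the $[P]^s$-best element of $S$ as its $s$-coordinate. Use on $s$ a marginal rule with option set $S$. Add a voter who is ignored on $s$ and dictates every other component. When that voter chooses $z$, a voter with preference $P$ who faces $S$ can manipulate. □

**Lemma 2.** *Two strategy-proof rules $f,g:\mathbb D^n\to A$ are equal in each of the following cases:*

*(a) they agree on $\mathbb D_0^n$ for some minimally rich $\mathbb D_0\subseteq\mathbb D$;*

*(b) $n\ge3$, and they agree whenever two voters report the same preference.*

*Proof.* Fix a preference $P^a$ with peak $a$ for each $a\in A$, taken from $\mathbb D_0$ in case (a). Suppose that the two rules select distinct alternatives $a,b$ at some profile, and that voter $i$ prefers $a$. Move her to $P^a$. The rule that selected $a$ still does. The other rule does not select $a$, since she could then have manipulated it. So the move preserves disagreement.

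Moving every voter in turn proves (a).

For (b), start from a disagreement and move voter 1. She now reports $P^{a_1}$, and the two outcomes are $a_1$ and some $a_2$. Every other voter prefers $a_2$ to $a_1$, since otherwise a further move would give a disagreement with two equal reports. Move voter 2 to $P^{a_2}$. The outcomes become $a_2$ and some $a_3$, and by the same argument every voter other than 2 prefers $a_3$ to $a_2$.

Continue, moving voters 1 and 2 alternately. Voter 3 never moves, and prefers $a_{t+1}$ to $a_t$ for every $t$. This is impossible because $A$ is finite. □

## B. Proof of Theorem 1

Part 1 describes marginal option sets. Part 2 proves (1)⇒(2)⇔(3). Part 3 proves (3)⇒(1).

### Part 1

Call a set of vertices of a connected graph **closed** if it contains every path whose two ends it contains. If $S$ is nonempty and closed, all paths from a vertex $x$ to $S$ first meet $S$ at the same vertex, the **gate** of $x$. Indeed, two different entry points would be joined by a path through the complement of $S$.

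**Lemma 3.** *Let $\mathbb E$ be a minimally rich domain on a set $X$, and let $G$ be a connected graph on $X$. Assume:*

- *(α) for each edge $xy$, $\mathbb E$ contains orders $q_{xy}$ and $q_{yx}$, with peaks $x$ and $y$ respectively, that reverse only $\{x,y\}$;*
- *(β) if $q\in\mathbb E$ ranks $b$ above $a$, some path from $r_1(q)$ to $b$ avoids $a$.*

*Then every option set of a strategy-proof rule $h$ on $\mathbb E$ is closed.*

*Proof.* First let $n=2$. For each edge $xy$ we have $h(q_{xy},q_{yx})\in\{x,y\}$. Call the arc $(x,y)$ *red* if this outcome is $x$, and *blue* otherwise.

Suppose that $(x,y)$ is red, so that $y\notin O_2(q_{xy})$. If $y\in O_1(q)$, then $h(q_{xy},q)$ lies in $\{x,y\}$ and must be $x$. With the symmetric argument, this gives
$$
\begin{aligned}
(x,y)\text{ red and }y\in O_1(q)&\ \Rightarrow\ x\in O_1(q),\\
(x,y)\text{ blue and }x\in O_2(q)&\ \Rightarrow\ y\in O_2(q).
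\end{aligned}\tag{1}
$$

Next, if $(x,y)$ is red and $w\ne x$ is a neighbor of $y$, then $(y,w)$ is red. Indeed, (1) gives $h(q_{xy},q_{yw})=x$. Hence $h(q_{xy},q_{wy})=x$, and so $h(q_{yx},q_{wy})\in\{x,y\}$. Thus $O_2(q_{yx})$ contains $y$ but not $w$, and $(y,w)$ is not blue.

Now let $b\in O_2(q)$, and let $x_0,\dots,x_r$ be a path from $r_1(q)$ to $b$. Suppose that it has a first red arc $(x_j,x_{j+1})$. All later arcs are red. If $q'$ has peak $b$, then (1) gives $x_j\in O_1(q')$. Since $h(q,q')=b$, the order $q$ ranks $b$ above $x_j$. By (β), $j\ge1$ and some path from $x_{j+1}$ to $x_{j-1}$ avoids $x_j$. Redness propagates around the resulting cycle to $(x_{j-1},x_j)$, a contradiction. So all arcs are blue, and by (1) the path lies in $O_2(q)$.

Finally, take a path between $b,b'\in O_2(q)$ and join $r_1(q)$ to it by a shortest path. Each of its vertices then lies on a path from $r_1(q)$ to $b$ or to $b'$. So $O_2(q)$ is closed. The same holds for voter 1 by symmetry.

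For $n\ge3$, use induction. Fix the reports of voters $3,\dots,n$, and let $T$ be the resulting range. It is closed by (F2) and the induction hypothesis. By (β), the best element of $T$ for each order is the gate of its peak. Every path from the peak to a point of $T$ stays in $T$ after the gate. Hence the restricted domain and the subgraph on $T$ satisfy (α) and (β). By (F3) and the two-voter case, voter 1's option sets are closed in this subgraph, and therefore in $G$. □

### Part 2

Statement (1) implies (2) by Lemma 1, because $A^s$ is the option set of a dictator. Statement (3) implies (2) by taking $x=r_1(P)^s$ in Definition 3. Assume (2) from now on.

**Claim 1.** *If the $s$-peak changes from $u$ to $v$ along an edge of $\Gamma$, then the edge reverses exactly the pairs $\{(u,z),(v,z)\}$, $z\in A^{-s}$, and $uv$ is an edge of $G^s$.*

By top-separability, all these pairs are reversed. There are at least two of them, so the edge is parallel and reverses no others. The remaining coordinates of the peak are therefore unchanged, and the two induced $s$-marginals reverse only $\{u,v\}$. This proves the claim.

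So the $s$-peaks along a path in $\Gamma$ trace a walk in $G^s$, and $G^s$ is connected.

Suppose that $(y,z)\mathrel P(x,z)$ and $r_1(P)^s\ne y$. By no-restoration, some path from $P$ to a preference with peak $(y,z)$ keeps $(y,z)$ above $(x,z)$. By top-separability, no preference on it has $s$-peak $x$. Thus some path in $G^s$ from $r_1(P)^s$ to $y$ avoids $x$. If $r_1(P)^s=y$, the one-vertex path does so. This proves (3).

### Part 3

By (3), Lemma 3 applies to $[\mathbb D]^s$ and $G^s$. Let $S$ be a marginal option set, and let $x$ be the gate of $r_1(P)^s$ in $S$. By (3), $(x,z)$ is $P$-best in $S\times\{z\}$ for every $z$. So Lemma 1 shows that all assemblies of strategy-proof marginal rules are strategy-proof.

For the converse, fix a strategy-proof rule $f$. Call an edge of $\Gamma$ **effective** if moving some voter along it changes the outcome at some profile. The edge must then reverse the old and new outcomes.

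**Claim 2.** *Every effective edge changes the peak.*

Suppose that $PP'$ is an edge with common peak $x$, and that $f(P,P_{-i})=a\ne b=f(P',P_{-i})$. Each other voter ranks $\{a,b\}$ as $P$ does or as $P'$ does. If her peak is not $x$, she can be moved to that preference along edges that do not reverse $\{a,b\}$.

Make these moves one edge at a time, following the two outcomes that voter $i$ obtains from $P$ and $P'$. At the end both equal $x$. So at some step, along an edge $e$, two distinct outcomes $a',b'$ become a single outcome $c$. The pairs reversed by $e$ are disjoint, so $c\in\{a',b'\}$. Therefore $e$ is effective, and both $e$ and $PP'$ reverse $\{a',b'\}$.

If $PP'$ is simple, then $\{a',b'\}=\{a,b\}$, contrary to the choice of $e$. Simple edges never change the peak, by Claim 1, so this shows that no simple edge is effective.

In the remaining case, $PP'$ and $e$ are both parallel. Since they reverse a common pair, they reverse the same pairs. Again $e$ reverses $\{a,b\}$, a contradiction. This proves the claim.

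**Claim 3.** *If $P$ and $P'$ have the same $s$-peak $x$, then $f(P,P_{-i})^s=f(P',P_{-i})^s$.*

Passing through a third preference if necessary, assume that their peaks differ. There is nothing to prove if both coordinates equal $x$. So, by symmetry, let $f(P,P_{-i})^s=y\ne x$.

Fix $z\in A^{-s}$ and take a path from $P$ to $P'$ that keeps $(x,z)$ above $(y,z)$. No preference on it has $s$-peak $y$. By Claims 1 and 2, the $s$-coordinate of the outcome can change along an edge only from the old $s$-peak to the new one. So it remains $y$, proving the claim.

Thus $f$ is an assembly of marginal rules that depend only on $s$-peaks. Their unanimity follows from that of $f$. Suppose that $[P]^s$ could manipulate $f^s$. Realize all the $s$-peaks involved by preferences with peaks on the $s$-line through $r_1(P)$. Both outcomes then lie on that line, so $P$ could manipulate $f$. Hence every $f^s$ is strategy-proof. □

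## C. Proofs of Theorem 2 and Corollary 2

**Lemma 4.** *Let $\mathbb D$ be marginally rich and consist of separable preferences. Let $f$ be a strategy-proof rule such that every rule obtained by merging the voters into two groups has only boxes as option sets. Then $f$ is an assembly of strategy-proof marginal rules.*

*Proof.* If $n=2$, then $f(P_1,P_2)^s$ is the $[P_i]^s$-best element of the $s$-factor of voter $i$'s option set, for $i=1,2$. So it depends only on the $s$-marginals and defines a strategy-proof marginal rule.

Let $n\ge3$. By induction, merging any two voters gives an assembly of strategy-proof marginal rules. The main step is the following.

**Claim.** *If all peaks lie on a line $L=(A^s,z)$, then so does the outcome.*

Write $\hat a=(a^s,z)$ for $a\in A$. A preference with peak in $L$ ranks $\hat a$ weakly above $a$. Fix $P_3,\dots,P_n$ with peaks in $L$, and put $g(R,Q)=f(R,Q,P_3,\dots,P_n)$. Let $T$ be the range of $g$, and let $O_1(Q)$ and $O_2(R)$ be its option sets.

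Keeping $P_4,\dots,P_n$ fixed, let $C_1(Q)$ be the option set of the coalition $\{1,3\}$ when voter 2 reports $Q$. Define $C_2(R)$ likewise for $\{2,3\}$. By (F2) and (F4), these sets and $T$ are boxes, and the $s$-factor of $C_i(Q)$ depends only on $[Q]^s$. By unanimity of the marginal rules, $T$ meets $L$, and so does $C_i(Q)$ when $r_1(Q)\in L$.

We use the following observation, and its counterpart with voters 1 and 2 exchanged.

> (∗) If $y\in T\cap C_1(Q)$, $y\notin O_1(Q)$ and $r_1(R)=y$, then both $Q$ and $P_3$ rank $g(R,Q)$ above $y$.

Indeed, $g(R,Q)\ne y$, while each of voters 2 and 3 could obtain $y$ by reporting $R$.

Call $(i,a,Q,\hat Q)$, with $i\in\{1,2\}$, a **defect** if
$$[Q]^s=[\hat Q]^s,\quad r_1(\hat Q)\in L,\quad a\in O_i(Q),\quad \hat a\notin O_i(\hat Q).$$
Suppose that defects exist. Choose one with $a$ as high as possible in $P_3$, say with $i=1$. By marginal richness, choose $R$ and $\hat R$ with peaks $a$ and $\hat a$ and the same $s$-marginal.

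The box properties give $\hat a\in T\cap C_1(\hat Q)$. By (∗), $c=g(\hat R,\hat Q)$ is above $\hat a$ in both $\hat Q$ and $P_3$. Since $c\mathrel{P_3}a$, the tuple $(2,c,\hat R,\hat R)$ is not a defect, so $\hat c\in O_2(\hat R)$. As $c$ is $\hat Q$-best in this set, $c=\hat c\in L$.

Put $e=(c^s,a^{-s})$. By separability, $e$ is above $a$ in both $Q$ and $P_3$. Since $g(R,Q)=a$, we have $e\notin O_2(R)$. On the other hand, $e\in T$ because $a,c\in T$. Also $e\in C_2(R)$, because $a\in C_2(R)$ and $c\in C_2(\hat R)$.

Choose $S$ and $\hat S$ with peaks $e$ and $c$ and the same $s$-marginal. By (∗), $d=g(R,S)$ is above $e$ in both $R$ and $P_3$. Since $d\mathrel{P_3}a$, the tuple $(1,d,S,\hat S)$ is not a defect. So $\hat d\in O_1(\hat S)$.

Now $R$ ranks $(d^s,a^{-s})$ weakly above $d$, and $d$ above $(c^s,a^{-s})$. Hence $\hat d\mathrel{\hat R}c$. But $g(\hat R,\hat S)=c$, so voter 1 can manipulate. Therefore there is no defect.

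If $P_1,P_2$ have peaks in $L$ and $a=g(P_1,P_2)$, it follows that $\hat a\in O_1(P_2)$. Hence $a=\hat a$, proving the claim.

For each $s$, fix an $s$-line and represent every order in $[\mathbb D]^s$ by a preference with peak on that line. By the claim, evaluating $f$ at these representatives defines a strategy-proof marginal rule $h^s$. The assembly $h$ of these rules is strategy-proof by Lemma 1.

Merge any two voters in both $f$ and $h$. Both results are assemblies, and evaluation at the representatives shows that they have the same marginal rules. So $f$ and $h$ agree whenever two reports coincide. By Lemma 2(b), $f=h$. □

*Proof of Theorem 2.* Necessity follows from Lemma 1 and (F4).

For sufficiency, Lemma 1 shows that all assemblies of strategy-proof marginal rules are strategy-proof. Let $f$ be a strategy-proof rule, and let $\mathbb D_0$ be the set of separable preferences in $\mathbb D$. It is marginally rich and has the same marginal domains as $\mathbb D$. By (F1), restricting a voter to $\mathbb D_0$ does not change her option sets. Lemma 4 therefore shows that $f$ agrees on $\mathbb D_0^n$ with an assembly of strategy-proof marginal rules. By Lemma 2(a), they agree everywhere. □

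*Proof of Corollary 2.* The domain is marginally rich. Take a two-voter strategy-proof rule $f$ and a preference $P$ with peak $x$. We show that $S=O_2(P)$ is a box.

Let $L$ be the $s$-line through an alternative $b$, and let $Q$ have peak $b$ and rank $L$ on top. If $L$ meets $S$, then $f(P,Q)\in L$, and hence
$$b\in S\iff b\text{ is }P\text{-best in }O_1(Q)\cap L.\tag{2}$$
The right side depends on $P$ only through $[P]^s$, and it holds if $b^s=x^s$. Thus, for arbitrary $b$, we have $b\in S$ if and only if $(x^s,b^{-s})\in S$ and the right side of (2) holds. By induction on the Hamming distance from $x$, the set $S$ depends only on the marginals of $P$. The same is true of voter 1's option sets.

Now suppose that each $b^s$ is the $s$-coordinate of some point of $S$. By the preceding paragraph, $(b^s,x^{-s})\in S$ for every $s$. We prove $b\in S$ by induction on its distance from $x$, the cases of distance at most one being settled.

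If $b$ differs from $x$ on two components $s$ and $t$, both corresponding lines through $b$ meet $S$. Choose $Q_s,Q_t$ with peak $b$ and the same marginals, ranking these respective lines on top. Then $O_1(Q_s)=O_1(Q_t)$, so $f(P,Q_s)=f(P,Q_t)$. This outcome lies on both lines and therefore equals $b$. □

## D. Proof of Theorem 3

Part 1 introduces an NEXP-hard problem about committees. Part 2 builds a marginal domain on which a particular kind of option set exists exactly when that problem has a solution. Part 3 adds one non-separable preference that detects such option sets.

### Part 1

A **committee** on $N$ is a monotone map $w:2^N\to\{0,1\}$ with $w(\emptyset)=0$ and $w(N)=1$. Its decision is $w(J)$ when exactly the members of $J$ vote 1.

A **committee system** consists of a finite set of *issues*, distinct issues $z_1,\dots,z_k$ called *anchors* ($k\ge2$), and a list of *constraints* $(F,V,\pi)$. In a constraint, $F$ is a set of one to three issues, $V\subseteq\{0,1\}^F$ is a nonempty set of ballots, and $\pi\in\{0,1\}^F\setminus V$.

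A **solution** consists of a finite set $N$, a committee $w_i$ on $N$ for each issue $i$, and pairwise disjoint coalitions $K_1,\dots,K_k$, such that:

- for each constraint, no profile of ballots from $V$ produces the decisions $\pi$ on $F$;
- $w_{z_l}(K_l)=1$ for every $l$.

**Lemma 5.** *Deciding whether a committee system has a solution is NEXP-hard.*

*Proof.* A dependency quantified Boolean formula consists of variables $u_1,\dots,u_r$ and $y_1,\dots,y_t$, sets $U_j\subseteq\{1,\dots,r\}$, and a conjunction of clauses. It is true if there are functions $Y_j$, each depending only on $(u_l)_{l\in U_j}$, such that setting $y_j=Y_j(u)$ satisfies all clauses for every $u$. Deciding truth is NEXP-complete (Peterson, Reif and Azhar, 2001; see Lohmann and Vollmer, 2011, for the clausal form). By adding a dummy variable, assume that every $U_j$ is nonempty.

Constraints whose ballots are all-zero and all-one can express $w=w'$, $w\le w'$, $w=w'\wedge w''$ and $w=w'\vee w''$. With auxiliary issues, we can thus copy committees and impose inequalities between $\wedge,\vee$-expressions. We need two further constraints.

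- $V=\{10,01\}$ and $\pi=11$ express $w(J)\wedge w'(N\setminus J)=0$.
- $V=\{000,110,101\}$ and $\pi=100$ express $w(J\cup J')\le w'(J)\vee w''(J')$ for disjoint $J,J'$.

Take anchors $z_{l0},z_{l1}$ for $l\le r$ and an issue $y_j$ for each $j$. Denote each committee by the name of its issue. For all disjoint $J,J'$, impose
$$z_{l\varepsilon}(J)\wedge z_{l\varepsilon}(N\setminus J)=0,\tag{3}$$
$$y_j(J\cup J')\le y_j(J)\vee\bigvee_{l\in U_j}(z_{l0}\vee z_{l1})(J').\tag{4}$$
For each clause, let $C^-$ and $C^+$ be its negated and unnegated variables, reading $u_l$ as $z_{l1}$. Impose
$$\bigwedge_l(z_{l0}\vee z_{l1})\wedge\bigwedge_{w\in C^-}w\ \le\ \bigvee_l(z_{l0}\wedge z_{l1})\vee\bigvee_{w\in C^+}w.\tag{5}$$
This system has polynomial size.

Given a solution, put $J(u)=\bigcup_lK_{l,u_l}$. By (3), $z_{l\varepsilon}$ vanishes on coalitions disjoint from $K_{l\varepsilon}$. So $z_{l\varepsilon}(J(u))=1$ exactly when $u_l=\varepsilon$. If $u$ and $u'$ agree on $U_j$, apply (4) with $J=J(u)$ and $J'=J(u')\setminus J(u)$. With monotonicity, this gives $y_j(J(u'))\le y_j(J(u))$. By symmetry, $Y_j(u)=y_j(J(u))$ depends only on the coordinates in $U_j$. By (5), these functions satisfy all clauses.

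Conversely, suppose that functions $Y_j$ make the formula true. Let $N=\{1,\dots,r\}\times\{0,1\}$, let voter $(l,\varepsilon)$ dictate $z_{l\varepsilon}$, and put $K_{l\varepsilon}=\{(l,\varepsilon)\}$. Set $y_j(J)=1$ exactly when $J\cap(U_j\times\{0,1\})$ has more than $|U_j|$ elements, or is the graph of an assignment at which $Y_j=1$. These maps are committees, and (3) and (4) hold.

If $J$ is not the graph of a full assignment, then the left side of (5) is 0 or the right side is 1. If it is such a graph, (5) holds because the clause is satisfied. □

### Part 2

Fix a committee system. We construct a set $X$ and a domain $\mathbb E$ on it.

**Alternatives.** The set $X$ consists of a status quo $o$ and the following disjoint **branches**:

- three singletons $\{b\},\{c\},\{d\}$;
- a cube $B_i=\{0,1\}^{\{i\}}$ for each issue $i$;
- two copies $B_\gamma,B'_\gamma$ of the cube $\{0,1\}^F$ for each constraint $\gamma=(F,V,\pi)$;
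- a list $L=\{x_1,\dots,x_k,a\}$.

Each branch has a set of **admissible orders**. On a cube these are the separable orders, and the *ballot* of an order is its peak.

On $L$, the order with ballot $v\in\{0,1\}^k$ places $x_l$ above all of $x_{l+1},\dots,x_k,a$ if $v_l=0$, and below all of them if $v_l=1$. The admissible ballots are $\mathbf 0$, $\mathbf 1$, the unit vectors $e_l$, and the vectors $\mathbf 1-e_l$. Ballot $\mathbf 1$ ranks $a$ first. Ballot $\mathbf 1-e_l$ ranks $x_l$ first and $a$ second.

On each non-singleton branch, fix a **default** admissible order with ballot $\mathbf 0$.

**Preferences.** The notation $(B,B',o)$ denotes a preference that ranks branch $B$ first, then $B'$, then $o$. The other branches follow in one fixed sequence. Each branch has its default order unless another is specified. Similar notation is read in the same way. A preference **accepts** the branches that it ranks above $o$.

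The domain $\mathbb E$ contains:

- **(E1)** $(B,o)$ with each admissible order on $B$, and $(o,B)$, for every branch $B$;
- **(E2)** $(d,c,o)$, and both $(c,B,o)$ and $(B,d,o)$ for every branch $B\ne\{c\},\{d\}$;
- **(E3)** $p=(c,L,b,o)$, and $p_l=(L,b,o)$ with ballot $e_l$ on $L$, for $l\le k$;
- **(E4)** the preferences of the tests defined next.

A **test** is an ordered pair $(B,B')$ of branches with a list of entries. An entry specifies admissible orders on $B$ and $B'$, a bottom segment $Y$ of the first, and a top segment $Y'$ of the second. It contributes the **plain** preference $(B,B',o)$ and the **twisted** preference obtained by moving $Y'$ directly above $Y$. Thus the twisted preference ranks $y'\in B'$ above $y\in B$ exactly when $y\in Y$ and $y'\in Y'$.

For two cubes, define the entry $(v;F_1,F_2)$ as follows. Both cubes have lexicographic orders with peaks given by the ballot $v$. The issues in $F_1$ are the most important in the first cube, and those in $F_2$ in the second. The segment $Y$ consists of the points that disagree with $v$ throughout $F_1$. The segment $Y'$ consists of those that agree with $v$ throughout $F_2$.

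There are three kinds of tests.

- **(T1)** For each $\gamma=(F,V,\pi)$ and $i\in F$, there are tests $(B_i,B_\gamma)$ and $(B'_\gamma,B_i)$. Each has the entries $(\mathbf 0;\{i\},\{i\})$ and $(\mathbf 1;\{i\},\{i\})$.
- **(T2)** For each $\gamma$, the test $(B_\gamma,B'_\gamma)$ has the entry $(v;F_v,F\setminus F_v)$ for each $v\in V$, where $F_v=\{i\in F:v_i\ne\pi_i\}$.
- **(T3)** For each $l$, the test $(L,B_{z_l})$ has two entries. One has ballots $\mathbf 1$ and $1$, with empty segments. The other has ballots $\mathbf 1-e_l$ and $0$, with $Y=L\setminus\{x_l\}$ and $Y'=\{0\}$.

The domain $\mathbb E$ is minimally rich and can be constructed in polynomial time. Note that
$$p=(c,x_1,\dots,x_k,a,b,o,\dots).$$
Call a subset of $X$ **critical** if it contains $b$ and its $p$-best element is $a$.

**Lemma 6.** *If the system has a solution, some strategy-proof rule on $\mathbb E$ has a critical option set.*

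*Proof.* Add to the solution a voter $0$ whom all committees ignore. Define a winner $w_B$ in each branch. On a cube, decide each issue by its committee. On $L$, let $w_{z_l}$ decide the $l$th coordinate of the ballots, and select the first $x_l$ whose decision is 0, or $a$ if there is none.

These branch rules are unanimous and strategy-proof. For cubes, this follows from separability. For $L$, consider the first decision that a misreport changes. The truthful decision there agrees with the voter's ballot, so she cannot gain.

We claim that if everyone accepts two branches, then everyone ranks their winners in the same way. Suppose first that the pair belongs to no test. Then (E2) and (E3) show that all preferences accepting both branches place the same one entirely above the other.

Otherwise the pair belongs to exactly one test, and all reports are preferences of that test. It suffices to check that the winners never lie in both segments of an entry.

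- In (T1), issue $i$ receives the same decision in both cubes.
- In (T2), the two cubes have the same winner, which could lie in both segments only by being $\pi$.
- In (T3), the winner in $L$ is $x_l$ exactly when the winner in $B_{z_l}$ is $0$.

This proves the claim.

Let $h$ select the common favorite in $\{o\}\cup\{w_B:\text{everyone accepts }B\}$. It is unanimous. A misreport that yields $o$, or a point in a branch the voter rejects, is unprofitable. Any other misreport yields the new winner of a branch that everyone truthfully accepts. This is no better for her than the truthful winner of that branch, which is no better than the truthful outcome. So $h$ is strategy-proof.

Let the members of each $K_l$ report $p_l$, and let the remaining voters other than $0$ report $p$. Voter $0$ obtains $a$ by reporting $p$, and $b$ by reporting $(b,o)$. Her option set is critical. □

**Lemma 7.** *If an $n$-voter strategy-proof rule $h$ on $\mathbb E$ has a critical option set, then the system has a solution and $n>k$.*

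*Proof.* Say that a coalition $J$ **blocks** a branch $B$ if $h$ selects $o$ at some profile where everyone outside $J$ accepts $B$. By (F1), the outcome is then $o$ whenever the members of $J$ have peak $o$ and the others accept only $B$. Blocking passes to supersets. By unanimity, $N$ blocks and $\emptyset$ does not.

**Claim 1.** *A coalition that blocks one branch blocks all branches. If its members report peak $o$, the outcome is $o$.*

Let $J\ne N$ block $B$, and let $(B,B',o)$ be a preference in (E2). Let $J$ report $(o,B)$ and the others $(B,B',o)$. Since $J$ could copy the others, the outcome lies in $B\cup\{o\}$. An outcome in $B$ would persist if the others switched to $(B,o)$, contrary to blocking. So the outcome is $o$, and $J$ blocks $B'$. The pairs in (E2) form a strongly connected directed graph on the branches, which gives the first assertion.

For the second, an outcome $y\in B$ would persist if all voters outside $J$ switched to $(B,o)$ with peak $y$. This again contradicts blocking.

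**Claim 2.** *There is a nonempty set $\Omega$ such that a coalition blocks if and only if it meets $\Omega$.*

It suffices to show that the union of disjoint, nonempty, non-blocking coalitions $J,J'$ does not block. Suppose that it does.

Let $J'$ report $(o,c)$ and all others $(d,o)$. The outcome is $d$ or $o$, because the others could copy $J'$. Since $J'$ does not block, it is $d$. It remains $d$ when $J'$ switches to $(c,o)$, which reverses only $\{c,o\}$. By (F1), it is $d$ whenever $J'$ reports $(c,o)$ and all others have peak $d$.

Now let $J$ report $(o,d)$, let $J'$ report $(c,o)$, and let the rest report $(d,c,o)$. Since $J$ can obtain $d$, the outcome is $o$ or $d$. Everyone outside $J$ accepts $c$, so it is $d$. But $J'$ prefers $o$, and by Claim 1 obtains it by reporting peak $o$. This contradicts (F2) and proves the claim.

Call the members of $\Omega$ **vetoers**. Each can always obtain $o$. So when all reports have the form $(B,o)$, the outcome lies in $B\cup\{o\}$, and it is not $o$ because $\emptyset$ does not block. This defines a strategy-proof rule $w_B$ on the admissible orders of $B$. We apply it to arbitrary profiles by restricting the reports to $B$.

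**Claim 3.** *The outcome is every vetoer's best element of*
$$\{o\}\cup\{w_B:\text{all vetoers accept }B\}.$$

If the outcome lies in $B$, then all vetoers accept $B$, and the outcome equals $w_B$ by (F1). So the outcome belongs to the displayed set.

Conversely, suppose that all vetoers accept $B$. Let one of them switch to $(B,o)$, keeping her order on $B$. The new outcome lies in $B\cup\{o\}$. It is not $o$, since the voters rejecting $B$ do not block. So it is $w_B$, which is therefore one of her options. This proves the claim.

In particular, we have the following.

> (†) Suppose that all vetoers report preferences of a test $(B,B')$, one of them twisted with segments $Y,Y'$ and another plain. Then $w_B\in Y$ and $w_{B'}\in Y'$ cannot both hold.

Let voter 1 face a critical option set at $q_{-1}$. She obtains $a$ from $p$ and $b$ from $(b,o)$. Every other vetoer therefore accepts both $L$ and $b$, and so reports $p$ or some $p_l$.

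If $1\notin\Omega$, then all vetoers accept $L$ and prefer it to $b$, so $b$ cannot be selected. If $\Omega=\{1\}$, then voter 1 obtains $c$ from $p$. Hence $1\in\Omega$ and $|\Omega|\ge2$. In each use of (†) below, voter 1 is twisted and all other vetoers are plain.

By Corollary 2, or by Barberà et al. (1991), each cube rule decides its issues separately by committees. Let $w_i$ be the committee of $B_i$.

**Claim 4.** *The committees $w_i$ satisfy every constraint $\gamma=(F,V,\pi)$.*

Fix the votes on an issue $i\in F$. Say that voter 1 *wins* $i$ in a cube if the decision there equals her vote, and *loses* otherwise. Apply (†) to the two tests (T1), giving each voter the constant ballot that matches her vote. If voter 1 loses $i$ in $B_i$, she loses it in $B_\gamma$. If she wins $i$ in $B_i$, she wins it in $B'_\gamma$.

Suppose that ballots from $V$ produce $\pi$, and let $v$ be voter 1's ballot. With these ballots she loses all of $F_v$ in $B_\gamma$ and wins all of $F\setminus F_v$ in $B'_\gamma$. This contradicts (†) for (T2), proving the claim.

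Let $K_l$ be the set of vetoers reporting $p_l$ in $q_{-1}$. These sets are pairwise disjoint and exclude voter 1.

**Claim 5.** *$w_{z_l}(K_l)=1$ for every $l$.*

At $(p,q_{-1})$ we have $w_L=a$, and every vetoer outside $K_l$ ranks $x_l$ above $a$. Change the reports as follows. Members of $K_l$ use the first entry of (T3), and the other vetoers use the second. Non-vetoers report $(L,o)$ with ballot $\mathbf 1$.

Within $L$, no voter's set of alternatives above $a$ has grown, so $w_L=a$ still holds. Non-vetoers have the default order on $B_{z_l}$, so exactly the members of $K_l$ vote 1 there. Since $a$ lies in voter 1's bottom segment, (†) forces the decision 1. This proves the claim.

Claims 4 and 5 give a solution. The sets $K_l$ are nonempty, so $n>k$. □

### Part 3

Let $A=X\times\{0,1\}$. Let $\mathbb D_0$ consist of both lexicographic products of each order in $\mathbb E$ with each order on $\{0,1\}$. It is decomposable by Corollary 2.

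Let $p'$ be $p$ with the consecutive alternatives $a,b$ exchanged. Let $P^*$ rank $X\times\{0\}$ according to $p$, followed by $X\times\{1\}$ according to $p'$. Put $\mathbb D=\mathbb D_0\cup\{P^*\}$. This domain is marginally rich and top-separable, $[\mathbb D]^1=\mathbb E$, and $P^*$ is its only non-separable preference.

The orders $p$ and $p'$ choose differently from a set exactly when it is critical. If the system has a solution, Lemma 6 shows that $\mathbb D$ is not option-separable. By Lemma 1, it is not decomposable.

Suppose instead that no $n$-voter strategy-proof rule on $\mathbb E$ has a critical option set. By Lemma 1, all $n$-voter assemblies of strategy-proof marginal rules are strategy-proof on $\mathbb D$. Every strategy-proof rule agrees with one of them on $\mathbb D_0^n$, and hence everywhere by Lemma 2(a). So the equivalence in Definition 1 holds for this $n$.

By Lemma 7, this applies to every $n$ if the system has no solution. Together with Lemma 5, this proves coNEXP-hardness. It also applies to every $n\le k$, whatever the system. A system with $k$ anchors and no constraints is solvable by dictatorships, which proves (b).

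It remains to prove membership in coNEXP. A rule $f$ is an assembly of strategy-proof marginal rules if and only if $[P_i]^s$ always ranks $f(P_i,P_{-i})^s$ weakly above $f(P_i',P_{-i})^s$. Indeed, this condition makes each coordinate an onto, strategy-proof function of the marginals, which is unanimous by (F3).

A failure of either direction of Definition 1 is therefore witnessed by one voter's deviation at one profile. Merging those other voters who report equal preferences preserves the failure and leaves at most $|\mathbb D|+1$ voters. The offending rule, or tuple of marginal rules, can then be guessed and checked in exponential time. This proves (a). □
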